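\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathbb O}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\let\leq=\leqslant
\let\geq=\geqslant
\numberwithin{equation}{section}

\begin{document}
\title[Virtually generating graphs of pro-$p$ groups]{On pro-$p$ groups whose virtually generating\\ graphs are disconnected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The proper virtually generating graph of a profinite group is obtained by joining two elements whenever they generate an open subgroup and deleting the isolated vertices. It is proved that for pro-$p$ groups this graph can have any finite number of components, of arbitrarily large diameters. The groups can be chosen to be virtually abelian, and there are also torsion-free two-generator groups with arbitrarily many components. For $p\geq 7$ we construct a pro-$p$ group with elements $x_k$ such that the probability of generating an open subgroup by $x_k$ and a random element is positive but tends to zero. This answers two questions of Barnea, Lucchini, Piccolo, and Vannacci.
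\end{abstract}
\maketitle

\section{Introduction}

By Burnside's basis theorem, the Frattini quotient of a pro-$p$ group determines which pairs of elements generate the group. Pairs generating an open subgroup are much harder to describe. They are recorded by the following graph.

\begin{definition*}
Elements $x,y$ of a profinite group $G$ form an \emph{open pair} if they topologically generate an open subgroup. The \emph{openizer} $\OO_x$ of $x$ is the set of all $y$ such that $(x,y)$ is an open pair. The \emph{proper virtually generating graph} $\Delta(G)$ has as vertices the elements with non-empty openizer, and as edges the open pairs.
\end{definition*}

Lucchini showed that this graph need not be connected for prosoluble groups.

\begin{theorem}[\cite{luc}]
For every positive integer $t$ there is a finitely generated prosoluble group $G$ such that $\Delta(G)$ has exactly $t$ connected components.
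\end{theorem}

For pro-$p$ groups the known results pointed in the other direction. Barnea, Lucchini, Piccolo, and Vannacci \cite{blpv} proved that $\Delta(G)$ is connected of diameter at most~$2$ for uniform groups, for the Nottingham group over $\F_p$ with $p\geq5$, and for $C_p\wr\Z_p$. The largest diameter they found is $3$, attained by a virtually abelian pro-$2$ group. The Main Question of \cite{blpv} asks whether $\Delta(G)$ is connected for every pro-$p$ group $G$ and, if so, whether its diameter is bounded by an absolute constant.

We answer both parts in the negative, for every prime $p$.

\begin{theorem}\label{t-main}
Let $\Gamma$ be a finite simple graph without isolated vertices, with connected components $\Gamma_1,\dots,\Gamma_t$.
\begin{itemize}
\item[\rm(a)] There is a torsion-free $p$-adic analytic pro-$p$ group $G$ such that $\Delta(G)$ has exactly $t$ components $\Delta_1,\dots,\Delta_t$, and
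\begin{equation}\label{e-diam}
\diam\Gamma_i\leq\diam\Delta_i\leq\diam\Gamma_i+4\qquad\text{for all }i.
\end{equation}
\item[\rm(b)] If every $\Gamma_i$ is a path, then there is also a virtually abelian pro-$p$ group whose graph has these properties.
\end{itemize}
\end{theorem}

The answers remain negative when $G$ itself is generated by two elements.

\begin{theorem}\label{t-two}
For any positive integers $t,D$ there is a two-generator torsion-free $p$-adic analytic pro-$p$ group $G$ such that $\Delta(G)$ has at least $t$ components of diameter at least $D$.
\end{theorem}

Let $\mu$ denote the normalized Haar measure. It is shown in \cite{blpv} that $\mu(\OO_x)$ takes arbitrarily small positive values as the pro-$p$ group varies. A second question in that paper asks whether this can happen within one group. It can.

\begin{theorem}\label{t-small}
For every prime $p\geq7$ there is a pro-$p$ group with elements $x_1,x_2,\dots$ such that $\mu(\OO_{x_k})>0$ for all $k$ and $\mu(\OO_{x_k})\to0$.
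\end{theorem}

Such a group cannot be analytic, and the finiteness of $\Gamma$ in Theorem~\ref{t-main} is necessary, because of the following result.

\begin{theorem}\label{t-an}
Suppose that a pro-$p$ group $G$ has an open normal uniform subgroup of index $k$. Then $\Delta(G)$ has at most $k$ components, each of diameter at most $k+3$, and $k\mu(\OO_x)$ is an integer for every $x\in G$.
\end{theorem}

We do not know whether the graph of a non-analytic pro-$p$ group can have infinitely many components.

The proofs begin with a zero--one law on the cosets of a uniform subgroup, which reduces the graph of an analytic group to a finite graph. We then prescribe this finite graph by forming semidirect products with lattices that are rationally cyclic over the subgroups we wish to keep and over no others. For Theorem~\ref{t-small} infinitely many lattices are needed. They are attached by non-split extensions, so that the open pairs already obtained remain open in the limit.

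\section{Preliminaries}

Subgroups of profinite groups are closed, homomorphisms and actions are continuous, and $\langle X\rangle$ is the subgroup topologically generated by $X$. A \emph{lattice} is a free $\Z_p$-module of finite rank. Groups act on the left, and multiplication in $M\rtimes H$ is given by $(m,h)(m',h')=(m+hm',hh')$. Loops in the graphs attached to groups are allowed; they have no effect on distances.

If $H=\langle x,y\rangle$ is open in a pro-$p$ group, then so is its Frattini subgroup $\Phi(H)$, and all pairs in $x\Phi(H)\times y\Phi(H)$ generate $H$. This gives the following fact, observed in \cite{blpv}.

\begin{lemma}\label{l-open}
The open pairs of a pro-$p$ group $G$ form an open subset of $G\times G$. In particular, every non-empty openizer is open and has positive measure.
\end{lemma}

We say that an epimorphism $\pi$ of a pro-$p$ group $G$ onto a finite group $P$ is \emph{controlling} if for any $a,b\in P$ the set of open pairs in $\pi^{-1}(a)\times\pi^{-1}(b)$ is either empty or dense. We join $a$ and $b$ in the second case and delete the isolated vertices. The resulting finite graph is denoted by $\Delta(\pi)$.

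\begin{lemma}\label{l-control}
A controlling epimorphism $\pi$ induces a bijection $C\mapsto\bar C$ between the components of $\Delta(G)$ and those of $\Delta(\pi)$, and
\[
\diam\bar C\leq\diam C\leq\max\{\diam\bar C,2\}+2.
\]
\end{lemma}

\begin{proof}
The map $\pi$ is surjective on vertices and sends walks to walks. Conversely, let $a_0,\dots,a_l$ be a walk in $\Delta(\pi)$ with $l\geq1$. By Lemma~\ref{l-open}, the walks of $\Delta(G)$ lying over it form a finite intersection of dense open subsets of $\prod_i\pi^{-1}(a_i)$. Hence they are dense in this product.

Let $x,y$ be vertices of $\Delta(G)$ with images in the same component $\bar C$. Choose non-empty open sets $X\subseteq\OO_x$ and $Y\subseteq\OO_y$, each contained in one fibre of $\pi$. Their images lie in $\bar C$ and are joined by a walk of length $l$ with $1\leq l\leq\max\{\diam\bar C,2\}$. This walk has a lift starting in $X$ and ending in $Y$, so the distance between $x$ and $y$ is at most $l+2$.
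\end{proof}

For a graph $\Gamma$ as in Theorem~\ref{t-main}, let $\F_p^\Gamma$ be the vector space with a basis $\{e_v\}$ indexed by the vertices. An \emph{edge plane} is a subspace $\langle e_v,e_w\rangle$, where $vw$ is an edge.

\begin{lemma}\label{l-planes}
Let $\pi:G\to\F_p^\Gamma$ be a controlling epimorphism such that two vectors are adjacent in $\Delta(\pi)$ exactly when they span an edge plane. Then $\Delta(G)$ has $t$ components, and they satisfy \eqref{e-diam}.
\end{lemma}

\begin{proof}
The vectors $e_v$ form a copy of $\Gamma$ in $\Delta(\pi)$, and every vertex of $\Delta(\pi)$ is adjacent to one of them. A walk of length $l$ from $e_v$ to $e_w$ determines $l$ edge planes, of which consecutive ones meet non-trivially. Consecutive edges of $\Gamma$ in the corresponding sequence have a common vertex, so $v$ and $w$ are at distance at most $l$ in~$\Gamma$. Thus $\Delta(\pi)$ has $t$ components, with diameters between $\diam\Gamma_i$ and $\diam\Gamma_i+2$. Now apply Lemma~\ref{l-control}.
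\end{proof}

The next lemma is a version over $\Q_p$ of the familiar criterion for generating a split extension, which goes back to Gasch\"utz \cite{gas59}.

\begin{lemma}\label{l-cyclic}
Let a pro-$p$ group $H=\langle s,s'\rangle$ act on a lattice $M$. Suppose that $V=M\otimes\Q_p$ is semisimple and that $Z(H)$ acts non-trivially on each irreducible submodule. If $V$ is a cyclic $\Q_p[H]$-module, then $(m,s),(m',s')$ is an open pair in $M\rtimes H$ for a dense set of $(m,m')\in M^2$. If $V$ is not cyclic, then no such pair is open.
\end{lemma}

\begin{proof}
The subgroup $X=\langle(m,s),(m',s')\rangle$ maps onto $H$. It fails to be open if and only if $X\cap M$ is annihilated by a non-zero homomorphism $\varphi$ from $V$ to one of its irreducible submodules $Y$. Put $B_Y=\{((s-1)w,(s'-1)w)\mid w\in Y\}$. We claim that
\[
\varphi(X\cap M)=0\quad\Longleftrightarrow\quad(\varphi(m),\varphi(m'))\in B_Y.
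\]
If the left side holds, then $f(h)=\varphi(v)$ for $(v,h)\in X$ defines a cocycle $f:H\to Y$. Choose $c\in Z(H)$ acting non-trivially on $Y$; then $c-1$ is invertible on $Y$. From $f(ch)=f(hc)$ we get $f(h)=(h-1)w$ for $w=(c-1)^{-1}f(c)$. Conversely, if the right side holds with a vector $w$, then $X$ is contained in the subgroup $\{(v,h)\mid\varphi(v)=(h-1)w\}$. This proves the claim.

Thus $X$ is open if and only if, for each $Y$, the map
\begin{equation}\label{e-inj}
\Hom_H(V,Y)\to Y^2/B_Y,\qquad \varphi\mapsto(\varphi(m),\varphi(m'))+B_Y,
\end{equation}
is injective. This map is linear over the division ring $D=\End_H(Y)$. The dimension of its source is the multiplicity $k_Y$ of $Y$ in $V$. The dimension of its target is $\dim_DY$, since $Y$ has no non-zero fixed vectors. The components of $m,m'$ in the irreducible summands of $V$ can be chosen freely, up to a common scalar. Hence all the maps \eqref{e-inj} can be made injective if and only if $k_Y\leq\dim_DY$ for all~$Y$. By Wedderburn's theorem this means that $V$ is cyclic. Finally, injectivity is a Zariski-open condition on $(m,m')$, so it holds on a dense subset of $M^2$ if it holds at all.
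\end{proof}

\section{$p$-Adic analytic groups}

A uniform pro-$p$ group $U$ of dimension $d$ can be identified with its Lie lattice, and so with $\Z_p^d$. Automorphisms and power maps then become linear. Multiplication is given by the Baker--Campbell--Hausdorff formula, whose coordinates are \emph{restricted} power series: their coefficients lie in $\Z_p$ and tend to zero. For these facts see \cite[Theorem~4.30, Corollary~6.38, Theorem~9.10]{ddms}. Compositions of restricted series are restricted. The zeros of a non-zero restricted series form a set of measure zero, by Strassmann's theorem for one variable and by Fubini's theorem and induction in general.

A subgroup of $U$ is open if and only if it contains $d$ linearly independent elements $u_1,\dots,u_d$. Indeed, for such elements the map $(\lambda_i)\mapsto u_1^{\lambda_1}\cdots u_d^{\lambda_d}$ has invertible differential at zero, while every open subgroup contains some $p^k\Z_p^d$.

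In the case $G=U$ the following proposition is essentially proved in \cite{blpv}, using minors in the Lie algebra. For other cosets we expand word maps by the Baker--Campbell--Hausdorff formula, as was done for Engel words in \cite[\S\,3]{ks}.

\begin{proposition}\label{p-01}
Let $U$ be an open normal uniform subgroup of a pro-$p$ group~$G$, and let $(x,y)$ be an open pair. Then almost all pairs in $xU\times yU$ are open, and almost all elements of $yU$ belong to $\OO_x$.
\end{proposition}

\begin{proof}
The abstract subgroup generated by $x,y$ is dense in $\langle x,y\rangle$, and linear independence is an open condition. Hence there are group words $w_1,\dots,w_d$ whose values $w_i(x,y)$ are linearly independent elements of $U$. For $u,v\in U$, the element $w_i(xu,yv)$ is the product of $w_i(x,y)$ and of conjugates of $u^{\pm1}$ and $v^{\pm1}$ by fixed elements of $G$. Therefore it lies in $U$, and its coordinates are restricted series in those of $u,v$. The same is then true for
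\[
f(u,v)=\det\big(w_1(xu,yv),\dots,w_d(xu,yv)\big).
\]
The pair $(xu,yv)$ is open whenever $f(u,v)\ne0$. Since $f(0,0)\neq0$, each of the series $f(u,v)$ and $f(0,v)$ is non-zero almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-an}]
Let $U$ be the given uniform subgroup. By Proposition~\ref{p-01}, every openizer is a union of cosets of $U$ up to a set of measure zero, and the map $G\to G/U$ is controlling. Its graph has at most $k$ vertices, so the result follows from Lemma~\ref{l-control}.
\end{proof}

\section{Virtually abelian groups}

In this section $\Gamma$ is a disjoint union of paths of positive length. A linear form $\lambda$ on $\F_p^\Gamma$ is called \emph{admissible} if it vanishes on no edge plane. Equivalently, the vertices $v$ with $\lambda(e_v)=0$ are pairwise non-adjacent.

\begin{lemma}\label{l-adm}
If $x,y\in\F_p^\Gamma$ do not span an edge plane, then some admissible form vanishes on both.
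\end{lemma}

\begin{proof}
Put $c_v=(x_v,y_v)\in\F_p^2$. The forms vanishing on $x,y$ are the relations $\sum_v\lambda_vc_v=0$. Suppose that none is admissible, and choose one with maximal support. The vectors $c_v$ with $\lambda_v=0$ are linearly independent, as otherwise the support could be enlarged. So there are exactly two such vertices $a,b$, and they are adjacent.

Let $v\ne a,b$ be a vertex with $c_v=\xi c_a+\eta c_b\ne0$. We add to $\lambda$ a non-zero multiple of the relation $c_v-\xi c_a-\eta c_b=0$. If $p$ is odd, this can be done without annihilating $\lambda_v$, contrary to maximality. Thus $p=2$. The new relation vanishes only at $v$ and at one or none of $a,b$. Since it is not admissible, either $c_v=c_a$ and $v$ is adjacent to $b$, or $c_v=c_b$ and $v$ is adjacent to $a$. There is at most one vertex of each of these two kinds, because all degrees in $\Gamma$ are at most $2$. But $\sum_{v\ne a,b}c_v=0$, so the number of vertices of each kind is even, a contradiction.

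Hence $c_v=0$ for all $v\ne a,b$, and $x,y$ span the edge plane $\langle e_a,e_b\rangle$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}\,{\rm(b)}]
Let $\lambda_1,\dots,\lambda_r$ be all the admissible forms. Put $P=(\Z/p^{r+3}\Z)^\Gamma$, and lift $\lambda_j$ to an epimorphism $\tilde\lambda_j:P\to\Z/p^{j+3}\Z$. Let $M_j=\Z_p[\zeta_j]$, where $\zeta_j$ is a root of unity of order $p^{j+3}$, and let $s\in P$ act on $M_j$ as multiplication by $\zeta_j^{\tilde\lambda_j(s)}$. We put
\[
G=(M_1\oplus\dots\oplus M_r)\rtimes P
\]
and let $\pi:G\to P/pP=\F_p^\Gamma$ be the natural map. Let $s,s'\in P$ and $H=\langle s,s'\rangle$.

If the images of $s,s'$ span an edge plane, then $H$ acts on each $M_j$ through the whole of $\langle\zeta_j\rangle$. The modules $M_j\otimes\Q_p$ are then non-trivial, irreducible, and of different dimensions, so their sum is cyclic. By Lemma~\ref{l-cyclic}, open pairs are dense among the pairs over $(s,s')$.

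Otherwise, by Lemma~\ref{l-adm}, the group $H$ acts on some $M_j$ through $\langle\zeta_j^p\rangle$. Let $n\geq8$ be the rank of $M_j$, and let $X\leq M_j\rtimes P$ be generated by a pair over $(s,s')$. The derived subgroup $X'$ is a cyclic $H$-submodule of $M_j$, so its rank is at most $n/p$. Since $X/X'$ is abelian on two generators, $X\cap M_j$ has rank at most $n/p+2<n$. Thus there are no open pairs over $(s,s')$.

We have shown that $\pi$ satisfies the hypotheses of Lemma~\ref{l-planes}.
\end{proof}

\section{Torsion-free groups}

The main result of this section is the following proposition, from which Theorems~\ref{t-main}\,(a) and~\ref{t-two} will be derived.

\begin{proposition}\label{p-orb}
Let a finite $p$-group $P$ act on finite sets $\Omega_1,\dots,\Omega_r$, and let $d_1,\dots,d_r$ be positive integers. Then there are a torsion-free $p$-adic analytic pro-$p$ group $G$ and a controlling epimorphism $\pi:G\to P$ such that $a,b$ are adjacent in $\Delta(\pi)$ if and only if $\langle a,b\rangle$ has at most $d_j$ orbits on $\Omega_j$ for every $j$.
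\end{proposition}

\begin{lemma}\label{l-cover}
For all sufficiently large $n$, the group $P$ is a quotient of a torsion-free open pro-$p$ subgroup $S$ of $\GL_n(\Z_p)$ in which open pairs are dense.
\end{lemma}

\begin{proof}
Let $K_i$ be the kernel of reduction modulo $p^i$ in $\GL_n(\Z_p)$; the group $K_2$ is uniform. Suppose that $P$ has $d$ generators and class at most $c$. Let $R$ be the free associative $\Z_p$-algebra on $X_1,\dots,X_d$ modulo the terms of degree greater than~$c$. By Magnus's theorem \cite{mag}, the elements $1+p^2X_i$ generate a free nilpotent pro-$p$ group $N$ of class $c$. Its regular action on $R$ embeds $N$ in $K_2$ for every $n$ not less than the rank of $R$. The kernel of an epimorphism $N\to P$ contains $N\cap K_i$ for some $i\geq2$. Hence $S=NK_i$ maps onto $P$.

Take a diagonal integer matrix $X$ with non-zero trace such that the differences of its diagonal entries are non-zero and pairwise distinct. Let $Y$ have zeros on the diagonal and ones elsewhere. These matrices generate the Lie algebra $\mathfrak{gl}_n(\Q_p)$, so $\exp(p^2X),\exp(p^2Y)$ is an open pair in $K_2$. By Proposition~\ref{p-01}, open pairs are dense in $K_2\times K_2$, and therefore in $S\times S$.
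\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-orb}]
Choose $n$ and $S$ as in Lemma~\ref{l-cover}, with $n$ divisible by every $d_j$. Let $W_j=\Z_p^n$, with $s\in S$ acting as $(\det s)^js$. The group $S$ also acts on each $\Omega_j$ through $P$. We put
\[
M_j=W_j\otimes\Z_p[\Omega_j]^{n/d_j},\qquad G=(M_1\oplus\dots\oplus M_r)\rtimes S,
\]
and let $\pi$ be the composite $G\to S\to P$. Clearly, $G$ is a torsion-free analytic pro-$p$ group.

An open pair of $G$ lies over an open pair $(s,s')$ of $S$. Fix such $s,s'$, put $H=\langle s,s'\rangle$, and let $H_0$ and $\bar H$ be the kernel and the image of $H\to P$. Being open in $S$, the subgroup $H_0$ spans $\End(W_j\otimes\Q_p)$. Hence the operators on $V_j=M_j\otimes\Q_p$ spanned by $H$ are exactly those coming from the semisimple algebra $\End(W_j\otimes\Q_p)\otimes\Q_p[\bar H]$.

It follows that $V_j$ is semisimple, and that it is cyclic if and only if the $\Q_p[\bar H]$-module $\Q_p[\Omega_j]^{n/d_j}$ can be generated by $n$ elements. The least number of generators of a permutation module is the number of orbits, as one sees by passing to coinvariants. Thus $V_j$ is cyclic if and only if $\bar H$ has at most $d_j$ orbits on $\Omega_j$.

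The subgroup $H_0$ contains a scalar matrix $\lambda$ of infinite order, which acts on $V_j$ as $\lambda^{1+nj}$. These scalars are distinct and different from $1$. Therefore $\bigoplus_jV_j$ is cyclic if and only if every $V_j$ is, and Lemma~\ref{l-cyclic} applies. Since the open pairs $(s,s')$ are dense in $S\times S$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}\,{\rm(a)}]
Let $P=\F_p^\Gamma$, and let $K_1,\dots,K_r$ be the subspaces of dimension at most $2$ that are not edge planes. We apply Proposition~\ref{p-orb} with $\Omega_j=P/K_j$ and $d_j=|P:K_j|/p$. A subgroup has at most $d_j$ orbits on $\Omega_j$ if and only if it is not contained in $K_j$. So two vectors are adjacent exactly when they span an edge plane, and Lemma~\ref{l-planes} completes the proof.
\end{proof}

For Theorem~\ref{t-two} we place a graph inside the Frattini subgroup of a two-generator group and forbid all edges leaving this subgroup.

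\begin{proof}[Proof of Theorem~\ref{t-two}]
Let $\Gamma$ be the disjoint union of $t$ paths of length $D+4$. Let $F$ be the free pro-$p$ group of rank $2$, and put
\[
R=\Phi(F),\qquad B=F/R\cong C_p\times C_p,\qquad A=R/R',\qquad V=A\otimes\Q_p.
\]
By Gasch\"utz's theorem \cite{gas54}, $V\cong\Q_p[B]\oplus\Q_p$ as a $B$-module. For $1\ne g\in B$, let $V^g$ be the subspace of fixed vectors of $g$. The space $V$ contains a free $\Q_p[\langle g\rangle]$-module of rank $p\geq2$, and $V/V^g$ is a vector space of dimension $p$ over the field $\Q_p(\zeta)$, where $g$ acts as a primitive $p$-th root of unity $\zeta$.

Choose vectors $e_v\in A$, indexed by the vertices of $\Gamma$, such that
\begin{itemize}
\item[(i)] any four of them are linearly independent;
\item[(ii)] $e_v,e_w,ge_{v'},ge_{w'}$ are linearly independent for any edges $vw$, $v'w'$ and any $g\ne1$;
\item[(iii)] $e_v,e_w$ are independent over $\Q_p(\zeta)$ in $V/V^g$ for any edge $vw$ and any $g\ne1$.
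\end{itemize}
These are finitely many Zariski-open conditions, so it suffices to satisfy them one at a time. For (i), note that $\dim V\geq5$. For (ii) and (iii), let $e_v,e_w$ freely generate a $\Q_p[\langle g\rangle]$-module and take $\{e_{v'},e_{w'}\}=\{e_v,e_w\}$.

Let $\mathcal P$ be the set of planes $\Q_pge_v+\Q_pge_w$, where $g\in B$ and $vw$ is an edge. By (i) and (ii), two of these planes meet non-trivially only if they have the same $g$ and their edges share a vertex. For each $E\in\mathcal P$ choose an open neighbourhood $\mathcal N_E$ in the Grassmannian of planes, so small that members of $\mathcal N_E$ and $\mathcal N_{E'}$ meet trivially whenever $E\cap E'=0$.

Let $\mathcal S$ consist of all planes outside $\bigcup_E\mathcal N_E$, together with the inverse images in $V$ of the $\Q_p(\zeta)$-lines in $V/V^g$, for all $g\ne1$. This is a compact set of subspaces. By (iii), none of them contains a member of $\mathcal P$. Hence for every $T\in\mathcal S$ there is a linear form $\lambda_T$ on $V$ such that $\lambda_T(T)=0$, $\lambda_T(A)=\Z_p$, and $\lambda_T(E)\ne0$ for all $E\in\mathcal P$. A subspace close to $T$ is annihilated by a form close to $\lambda_T$. By compactness we can therefore choose these forms, and an integer $c\geq0$, so that
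\begin{equation}\label{e-c}
\big(\lambda_T(ge_v),\lambda_T(ge_w)\big)\not\equiv(0,0)\pmod{p^{c+1}}
\end{equation}
for all $T\in\mathcal S$, all $g\in B$, and all edges $vw$.

Put $k=c+5$ and $P=F/R'R^{p^k}$, and let bars denote images in $P$. Let $K_T\leq\bar A$ be the kernel of $\lambda_T$ modulo $p^k$. We apply Proposition~\ref{p-orb} to the finitely many sets $P/K_T$, each of size $p^{k+2}$, with all bounds equal to $p^{c+2}$. Let $\pi:G_0\to P$ be the resulting epimorphism.

By \eqref{e-c}, for an edge $vw$ every orbit of $\langle\bar e_v,\bar e_w\rangle$ on $P/K_T$ has length at least $p^{k-c}$. So $\bar e_v$ and $\bar e_w$ are adjacent in $\Delta(\pi)$. On the other hand, suppose that $H\leq P$ and $H\cap\bar A\leq K_T$. Then the $p^k$ points of $\bar A/K_T$ have $H$-orbits of length at most $p^2$, so $H$ has at least $p^{c+3}$ orbits on $P/K_T$. Such a subgroup $H$ is not generated by an adjacent pair. This has two consequences.

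First, no $a\in P\setminus\bar A$ is adjacent to an element $b\in\bar A$. Indeed, $\langle a,b\rangle\cap\bar A$ is generated by $a^p$ and the $\langle a\rangle$-conjugates of $b$. These elements have lifts to $A$ lying in $V^g+\Q_p[\langle g\rangle]\tilde b$, where $g$ is the image of $a$ in $B$ and $\tilde b$ is a lift of $b$. This subspace is contained in a member of $\mathcal S$.

Second, any lifts to $A$ of two adjacent elements of $\bar A$ span a plane belonging to some $\mathcal N_E$, since otherwise they lie in a member of $\mathcal S$.

Now consider a walk of length $l\geq1$ from $\bar e_v$ to $\bar e_w$, for any vertices $v,w$ of $\Gamma$. It stays in $\bar A$. Lift its vertices to $A$, with $e_v$ and $e_w$ at the ends. Consecutive lifts span planes $T_i\in\mathcal N_{E_i}$ for $i=1,\dots,l$. Let $T_0=E_0$ and $T_{l+1}=E_{l+1}$ be planes of $\mathcal P$ with $g=1$ whose edges contain $v$ and $w$, respectively. Consecutive $T_i$ meet non-trivially, and hence so do consecutive $E_i$. Therefore $v$ and $w$ are at distance at most $l+2$ in $\Gamma$. (If $\bar e_v=\bar e_w$, we can take $l=2$.) It follows that the $t$ paths of $\Gamma$ lie in different components of $\Delta(\pi)$, each of diameter at least $D$.

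Finally, a generating pair of $P$ is adjacent in $\Delta(\pi)$, because $P$ is transitive on every $P/K_T$. Let $G$ be generated by an open pair of $G_0$ lying over it. Then $G$ is open in $G_0$ and maps onto $P$, so the restriction of $\pi$ to $G$ is controlling and has the same graph. It remains to apply Lemma~\ref{l-control}.
\end{proof}

\section{Groups of infinite rank}

We first describe the extensions used in the proof of Theorem~\ref{t-small}. Let $\theta\ne1$ be a root of unity of $p$-power order, $O=\Z_p[\theta]$, and $\varpi=\theta-1$. Let $O[\Omega]$ be the free $O$-module on a finite set $\Omega$. Suppose that a pro-$p$ group $G$ acts on it by monomial matrices whose non-zero entries are congruent to $1$ modulo $\varpi$. Then $O[\Omega]/\varpi O[\Omega]$ is the permutation module $\F_p[\Omega]$. For a continuous cocycle $\delta:G\to\F_p[\Omega]$ we put
\[
G^\delta=\{(m,g)\in O[\Omega]\rtimes G\mid m\equiv\delta(g)\!\!\pmod\varpi\}.
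\]
This is a pro-$p$ group mapping onto $G$ with kernel $M=\varpi O[\Omega]$.

We call $a\in G$ \emph{diagonal} if it multiplies each basis vector $\omega$ by a power $\theta^{a(\omega)}$. For diagonal elements $a,b$ we define
\[
\{a,b\}=\sum_{\omega\in\Omega}\big(a(\omega)\delta(b)_\omega-b(\omega)\delta(a)_\omega\big)\in\F_p.
\]

\begin{lemma}\label{l-frat}
Suppose that $H\leq G$ is transitive on $\Omega$ and contains commuting diagonal elements $a,b$ with $\{a,b\}\ne0$. Then every subgroup $X\leq G^\delta$ with image $H$ contains $M$.
\end{lemma}

\begin{proof}
Some $a(\omega)$ or $b(\omega)$ is not divisible by $p$. Hence $[M,H]$ contains $\varpi^2O\omega$ and, by transitivity, all of $\varpi M$. Therefore dividing by $\varpi$ and summing the coordinates modulo $\varpi$ gives an isomorphism $M/[M,H]\to\F_p$. The subgroup $X$ contains elements $(m,a)$ and $(m',b)$. Their commutator $(a-1)m'-(b-1)m$ lies in $X\cap M$ and has image $\{a,b\}$ under this isomorphism. By Nakayama's lemma the $H$-submodule $X\cap M$ is equal to $M$.
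\end{proof}

\begin{lemma}\label{l-kill}
Suppose that $x\in G^\delta$ acts trivially on $O[\Omega]$, and that the minimal polynomial over $\Q_p$ of the action of $y\in G^\delta$ has degree $e$. If $e+1$ is less than the $\Z_p$-rank of $O[\Omega]$, then $(x,y)$ is not an open pair.
\end{lemma}

\begin{proof}
Let $(m,g)$ act on $O[\Omega]$ by the affine map $v\mapsto m+gv$. Then $x$ acts as a translation, and its $\langle y\rangle$-conjugates generate a lattice of translations of rank at most $e$. The image of $\langle x,y\rangle$ is procyclic modulo this lattice, so its group of translations has rank at most $e+1$. But an open subgroup of $G^\delta$ contains a sublattice of $M$ of full rank.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-small}]
Let $L=\F_p[[\sigma]]$, and let
\[
B=(L\rtimes\langle t\rangle)\times\langle z\rangle,
\]
where $\langle t\rangle\cong\langle z\rangle\cong\Z_p$ and $t$ acts on $L$ as multiplication by $1+\sigma$. Writing elements of $B$ in the form $lt^\alpha z^\beta$ defines an epimorphism $(\alpha,\beta):B\to\Z_p^2$. We keep this notation for groups mapping onto $B$. Let $C_1,C_2,\dots$ be all the cosets of open subgroups of $\Z_p$ that do not contain $0$.

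We shall construct epimorphisms of pro-$p$ groups $\cdots\to G_2\to G_1\to G_0=B$, compatible lifts of $t$, and elements $x_k\in G_k$ for $k\geq1$. Each $x_k$ is lifted compatibly, and otherwise arbitrarily, to all later groups. Lifts are denoted by the same letters. The following conditions will hold.
\begin{itemize}
\item[(1)] The group $G_k$ has an abelian subgroup $A=L_0\times\Lambda\leq\ker\alpha$ with $t$-invariant factors such that $A\langle t\rangle$ is open. Here $L_0$ maps isomorphically onto a non-zero ideal of $L$, and $\Lambda$ is a lattice on which $t$ has no repeated eigenvalues.
\item[(2)] For $1\leq i\leq k$, the subgroup $H_i=\langle x_i,t\rangle$ of $G_k$ is open and contains the kernel of $G_k\to G_i$.
\item[(3)] If $(x_k,y)$ is an open pair in $G_k$, then $\alpha(y)$ is a unit and $\beta(y)/\alpha(y)\notin C_1\cup\dots\cup C_k$.
\end{itemize}
For $k=0$ only (1) is required, and it holds with $L_0=L$ and $\Lambda=\langle z\rangle$. Suppose that $G_{k-1}$ has been constructed. We obtain $G_k$ by two extensions of the above type.

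\smallskip
\emph{The first extension.} Choose $m$ such that $L_0$ contains a copy of $\sigma^mL$ lying in all the $H_i$ with $i<k$. Let $n>2m+1$ be a power of $p$ such that no eigenvalue of $t$ on $\Lambda$ is a primitive $pn$-th root of unity. Let $\zeta$ be a primitive $p$-th root of unity, and let $E$ be the free $\Z_p[\zeta]$-module with basis $e_0,\dots,e_{n-1}$. For $l\in L$, write $\sum_i l_i(1+\sigma)^i$ for its image in $L/\sigma^nL$, with indices modulo $n$. We let $B$, and thereby $G_{k-1}$, act on $E$ by
\[
le_i=\zeta^{l_i}e_i,\qquad te_i=e_{i+1}\ \ (i<n-1),\qquad te_{n-1}=\zeta e_0,\qquad ze_i=e_i.
\]
The eigenvalues of $t$ on the $\Z_p$-lattice $E$ are the primitive $pn$-th roots of unity, each occurring once. The formula $\delta(lt^\alpha z^\beta)=\sum_il_ie_{i+1}$ defines a cocycle with values in $E/(\zeta-1)E$. We put $G^*=G_{k-1}^\delta$.

For $l,l'\in L_0$ we have $\{l,l'\}=\sum_il_i(l'_{i-1}-l'_{i+1})$. This is the standard scalar product of $l$ and $(t-t^{-1})l'$ in $L/\sigma^nL$. The orthogonal complement of the ideal $(\sigma^m)$ is $(\sigma^{n-m})$, which does not contain $(t-t^{-1})(\sigma^m)=(\sigma^{m+1})$. So $\{l,l'\}\ne0$ for some $l,l'\in\sigma^mL$. By Lemma~\ref{l-frat}, each subgroup $\langle x_i,t\rangle$ of $G^*$ with $i<k$ contains the kernel $(\zeta-1)E$.

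\smallskip
\emph{The second extension.} The group $B$ permutes the set $\Omega=\{\zeta^je_i\}$ of size $pn$, and $t$ acts as a single cycle. Fix a $\Z_p$-linear form $\psi:\Z_p[\zeta]\to\Z_p$ whose value at $(\zeta-1)^{p-2}$ is a unit. For $\omega=\zeta^je_i$ and $v=\sum_h v_he_h\in E$, put $\psi_\omega(v)=\psi(\zeta^{-j}v_i)$. Then
\begin{equation}\label{e-psi}
\psi_{g\omega}(gv)=\psi_\omega(v)\quad\text{for }g\in B,\qquad\text{and}\qquad\sum_{\omega\in\Omega}\psi_\omega(v)=0.
\end{equation}

Write $C_k=b+p^h\Z_p$. Let $\theta$ be a root of unity of order $p^{h+1}n$, and put $O=\Z_p[\theta]$. Let $K^+$ be the subfield of index $2$ in $K=\Q_p(\theta)$ fixed by $\theta\mapsto\theta^{-1}$. Choose a non-zero $w\in pO$ with $\Q_p(w)=K^+$. Multiplying $w$ by a power of $p$, we arrange that none of its conjugates is the $p$-adic logarithm of an eigenvalue of $t$ on $\Lambda$. Define a character of $B$ by
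\[
\chi(g)=\exp(\alpha(g)w)\,\theta^{\beta(g)-b\alpha(g)}.
\]
Let $v\in E$ act on $O[\Omega]$ diagonally, with entries $\theta^{\psi_\omega(v)}$. Let $g\in B$ act as $\chi(g)$ times its permutation matrix. By \eqref{e-psi} this is an action of $E\rtimes B$, and
\[
\delta'(v,g)=\sum_{\omega\in\Omega}\psi_{\zeta\omega}(v)\,\omega\in\F_p[\Omega]
\]
is a cocycle. We pull both back along $G^*\to E\rtimes B$ and put $G_k=(G^*)^{\delta'}$.

For $u\in\Z_p[\zeta]$, consider the function $f_u(j)=\psi(\zeta^{-j}u)\bmod p$ on $\F_p$. The $\langle\zeta\rangle$-module $\Z_p[\zeta]/p\Z_p[\zeta]$ is uniserial with socle spanned by $(\zeta-1)^{p-2}$, so the map $u\mapsto f_u$ is injective on it. The translation-invariant spaces of functions on $\F_p$ are the spaces of polynomials of bounded degree. Hence the $f_u$ with $u\in(\zeta-1)\Z_p[\zeta]$ are all the polynomials of degree at most $p-3$. Since $p\geq7$, there are such $u,u'$ with $f_u(j)=j^{p-3}$ and $f_{u'}(j)=j^3$. Then
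\[
\{ue_0,u'e_0\}=\sum_{j\in\F_p}j^{p-3}\big((j+1)^3-(j-1)^3\big)=-6\ne0.
\]
The elements $ue_0,u'e_0$ of $G^*$ commute and belong to every $\langle x_i,t\rangle$ with $i<k$. A second application of Lemma~\ref{l-frat} now gives (2) for all $i<k$.

\smallskip
\emph{Conditions {\rm(1)} and {\rm(2)}.} The element $t^{pn}$ acts on $O[\Omega]$ as the scalar $\exp(pnw)\eta$, where $\eta=\theta^{-bpn}$. We have $\eta\ne1$ because $0\notin C_k$. An automorphism of $K$ fixing this scalar fixes its logarithm $pnw$, and then also fixes $\eta$. Since $\eta\ne\eta^{-1}$, the scalar generates $K$. It follows that $t$ has no repeated eigenvalues on the $\Z_p$-lattice $O[\Omega]$. The logarithms of these eigenvalues are conjugates of $w$, so none of them occurs on $\Lambda$ or on $E$.

In each of the two extensions the cocycle vanishes at $t$, and we lift $t$ to $(0,t)$. Each time, the current subgroup $A\leq\ker\alpha$ acts on the new lattice through a finite group. We shrink $L_0$ and $\Lambda$ to open $t$-invariant subgroups that act trivially and on which the cocycle vanishes. We then lift them by $a\mapsto(0,a)$ and adjoin the kernel of the extension to $\Lambda$. This establishes (1) for $G_k$. Moreover, the resulting subgroup $A$ acts trivially on all the lattices $E$ and $O[\Omega]$ introduced so far.

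Since $t$ has no repeated eigenvalues on $\Lambda$, some $v\in\Lambda$ generates $\Lambda\otimes\Q_p$ as a $\Q_p[t]$-module. Put $x_k=(l,v)\in L_0\times\Lambda$, where $l\neq0$. Let $f$ be the characteristic polynomial of $t$ on $\Lambda$. The closed $\langle t\rangle$-submodule generated by $x_k$ contains $(0,pv)$ and the non-zero element $(f(t)l,0)$, so it is open in $A$. Thus $\langle x_k,t\rangle$ is open in $G_k$, which is (2) for $i=k$.

\smallskip
\emph{Condition {\rm(3)}.} Let $(x_k,y)$ be an open pair. Fix $j$ with $1\leq j\leq k$, and let $n$, $E$, $\Omega$, $O$, $K^+$, $\chi$ now refer to the construction of $G_j$. The images of our pair are open pairs in both extensions of that step.

If $y$ is not a single cycle on $\Omega$, then $y^n$ acts trivially on $\Omega$, and hence on $E$. This contradicts Lemma~\ref{l-kill}, because $n+1<(p-1)n$. So $y$ is a single cycle, and in particular $\alpha(y)$ is a unit. By the second formula in \eqref{e-psi}, the element $y^{pn}$ acts on $O[\Omega]$ as the scalar $\chi(y)^{pn}$. If $\beta(y)/\alpha(y)\in C_j$, this scalar lies in $K^+$. The degree of the minimal polynomial of $y$ is then at most half the rank of $O[\Omega]$, again contrary to Lemma~\ref{l-kill}. This proves (3) and completes the construction.

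\smallskip
Let $G=\varprojlim G_k$. By (2), the subgroup $\langle x_k,t\rangle$ of $G$ is the inverse image of an open subgroup of $G_k$. Hence $\mu(\OO_{x_k})>0$ by Lemma~\ref{l-open}. The epimorphism $(\alpha,\beta):G\to\Z_p^2$ preserves Haar measure, so (3) gives
\[
\mu(\OO_{x_k})\leq\mu\big(\Z_p\setminus(C_1\cup\dots\cup C_k)\big).
\]
The right side tends to zero, since the union of all the $C_j$ is $\Z_p\setminus\{0\}$.
\end{proof}

\end{document}
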